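\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\sD}{\mathcal D}
\newcommand{\sH}{\mathcal H}
\newcommand{\sU}{\mathcal U}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ev}{\operatorname{ev}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{regprin}[subsection]{Regeneration principle}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{hypothesis}[subsection]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
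\numberwithin{equation}{section}

\title{Regenerations by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42 (primary), 14H45.}
\keywords{uniruled divisors, regeneration, irreducible holomorphic symplectic manifolds}

\begin{document}

\begin{abstract}
The regeneration principle of Mongardi and Pacienza says that, under an existence hypothesis for rational curves, a uniruled divisor in one fibre of a projective family of irreducible holomorphic symplectic manifolds is part of a limit of uniruled divisors. We prove it directly from Mori's bound for the dimension of a space of morphisms, without stable maps or zero-cycles. Together with the Torelli theorem, the same count removes the hypothesis when $b_2\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

A rational curve on a $K3$ surface survives in a deformation as long as its class stays algebraic, and this has been the main source of such curves since \cite{MM}. The same holds for rational curves that sweep out a divisor in an irreducible holomorphic symplectic (IHS) manifold, that is, a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$ (see \cite{Bea,Huy} for background). This fact gave ample uniruled divisors for almost all polarizations of $K3^{[n]}$ and generalized Kummer type \cite{CMP,MPk}. Some polarizations cannot be reached with curves of primitive class \cite{OSY}.

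When the class of a curve does not stay algebraic, one can attach a second curve so that the total class does. For $K3$ surfaces this idea comes from \cite{BHT,LL}, and Chen, Gounelas and Liedtke \cite{CGL} developed it under the name of regeneration. Mongardi and Pacienza \cite{MP} extended it to IHS manifolds and thereby treated the missing polarizations. Further consequences appear in \cite{BMP}. The purpose of this note is to give a simpler proof of their result.

We write $q$ for the Beauville--Bogomolov--Fujiki form and use it to view $H_2(X,\Z)$, modulo torsion, as a lattice in $H^2(X,\Q)$. A \emph{family} is a smooth projective morphism $\sX\to B$ with IHS fibres $X_t$, and $h$ denotes a relatively ample class. The base is a connected smooth variety or complex manifold. Remark \ref{rem:base} treats other bases.

\begin{definition}
A \emph{regeneration} of a prime uniruled divisor $D\subset X_0$ is a prime divisor $\sD\subset\sX$ containing $D$, flat over $B$, such that all components of all its fibres are uniruled.
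\end{definition}

\begin{hypothesis}\label{hyp}
There is a constant $d$ such that every primitive ample class $r\in H_2(X,\Z)$ with $q(r)>d$ is represented by a curve that rules a prime divisor of class proportional to $r$.
\end{hypothesis}

The curve is allowed to be a connected union of rational curves. The main result of \cite{MP} reads as follows.

\begin{regprin}\label{regprin}
Let $\sX\to B$ be a family whose fibre $X_0$ satisfies Hypothesis \ref{hyp}. Then every prime uniruled divisor in $X_0$ has a regeneration.
\end{regprin}

As in \cite{MP}, we attach a curve of class $mh-c$ to a ruling curve of class $c$. The real work is to deform the union. In \cite{MP} this is delegated to \cite[Corollary 6.3]{Ber}, which extends \cite[Section 3]{CMP} to reducible curves. That method controls a component of the Kontsevich stack by means of Mumford's theorem on zero-cycles, shows that the component spreads over the Hodge locus, and then shows that the deformed curves still cover a divisor.

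We replace these steps by one count. We map the conics $(y_1-a)y_2=u$ to the total space of the Kuranishi family and evaluate at one point. Mori's estimate bounds the space of maps from below, and a map with prescribed value at that point can only be reparametrized. So the evaluation sweeps out a hypersurface in the family over the Hodge locus. This hypersurface is the regeneration.

The count works for any number of curves, even when they pass through a common point. This yields a stronger statement.

\begin{theorem}\label{thm:all}
If $b_2(X_0)\geq5$, the Regeneration principle holds without Hypothesis \ref{hyp}. In particular it holds for all families of $K3^{[n]}$, generalized Kummer or O'Grady type.
\end{theorem}

For the first two types this is \cite[Theorem 1.4]{MP}. The proof there verifies the hypothesis, using the classification of monodromy orbits of curve classes and the construction of ruling curves in almost every orbit \cite{CMP,MPk}. Our proof still uses the global Torelli theorem, but it needs neither of these two inputs: all the auxiliary curves are produced from the given divisor. We also recover \cite[Theorem 1.5]{MP}.

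\begin{corollary}\label{cor:exist}
On a polarized IHS manifold $(X,H)$ of $K3^{[n]}$ or generalized Kummer type, some linear system $|mH|$ contains a uniruled divisor.
\end{corollary}

Several ingredients are borrowed. Counting dimensions over the whole Kuranishi space goes back to Ran \cite{Ran}, and arguments like those of Lemma \ref{lem:ruling} occur in \cite{AV,CMP}. Trees of lines in $(\PP^1)^k$ are studied in \cite{CS}. In Section \ref{s:app} we create birational automorphisms by raising the Picard number, as in \cite{Ogu,DORV,ASV}, and move rational curves with them, as in \cite{BT} and \cite[Theorem 1.7]{MP}. We then make unions of curves irreducible by lowering the Picard number again, as in \cite{MM}.

\section{Regenerations}\label{s:reg}

Let $X$ be a projective IHS manifold of dimension $2n$. Its Kuranishi family $\sU\to\Def$ has smooth base. A nonzero class $\beta\in\NS(X)_\Q$ stays of type $(1,1)$ along a smooth hypersurface $\Def_\beta$, and $\sU_\beta$ denotes the part of $\sU$ lying over it. Rational curves are irreducible by convention.

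For a family $\sX\to B$, let $Y_e(\sX)$ be the union of the rational curves of $h$-degree at most $e$ in the fibres. This is a closed algebraic (or analytic) subset, because the relative Chow space is proper and limits of rational curves have rational components. It contains no fibre, since $K_{X_t}$ is trivial. Hence a component $\sD\subset Y_e(\sX)$ of codimension one in $\sX$ is a Cartier divisor, flat over $B$. The components of its fibres are components of the sets $Y_e(X_t)$, so they are uniruled. Thus \emph{to regenerate $D$ it suffices to show that $D$ lies in a divisorial component of some $Y_e(\sX)$.}

\begin{lemma}\label{lem:ruling}
Let $D\subset X$ be a prime uniruled divisor.
\begin{enumerate}
\item All families of rational curves covering $D$ have the same class $c_D$, which we call the \emph{ruling class} of $D$. An irreducible family of connected unions of rational curves that sweeps out $D$ has class in $\Z c_D$.
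\item There are a smooth variety $S$ and a dominant quasi-finite morphism $\phi\colon S\times\PP^1\to D$, called a \emph{ruling}, such that the maps $\phi_s$ are birational onto their images and their reparametrizations form an open subset of $\Hom(\PP^1,X)$. This remains true when $S$ is shrunk.
\item If $\phi'$ is a ruling of $D'\neq D$ and $D'\cdot c_D>0$, then a general curve of $\phi$ meets some curve of $\phi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\PP^1$ has no holomorphic $1$-forms, for every smooth $S$ and every $\phi\colon S\times\PP^1\to X$ the form $\phi^*\sigma$ is the pull-back of a $2$-form $\tau$ on $S$.

(1) On $D_{\rm reg}$ the form $\sigma$ has rank $2n-2$ and its kernel is a line field. If $\phi$ dominates $D$, then $\tau$ has generic rank $2n-2$ and the curves $\phi_s$ are tangent to this field. At most one such curve passes through a point of $D_{\rm reg}$, so all covering families have the same general member.

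In a family of connected unions, separate the components by a base change. They meet along sections, so they define the same $\tau$, of generic rank $2n-2$. On a nonconstant component, $\ker d\phi$ is generically a proper subspace of $\ker\phi^*\sigma$. So $d\phi$ has rank $2n-1$, and every such component covers $D$.

(2) Let $M$ be a component of $\Hom(\PP^1,X)_{\rm red}$ containing the normalizations of the general curves above. Its members do not cover $X$, so they sweep out $D$, and the uniqueness just proved gives $\dim M=(2n-2)+3$. Let $S$ be a slice transverse to the $\mathrm{PGL}_2$-orbits in a small Zariski neighbourhood of a general point of $M$. Then $\tau$ is nondegenerate on $S$, so $\ker d\phi$ is tangent to the lines $\{s\}\times\PP^1$. These lines are not contracted, so $\phi$ is quasi-finite.

(3) Some component $W$ of $\phi^{-1}(D')$ dominates $S$, so $\sigma^{n-1}$ does not vanish identically on $\phi(W)\subset D'$. Choose smooth projective compactifications $\bar S'$ of $S'$ and $\Pi$ of $S'\times\PP^1$ such that $\phi'$ and the projection extend to $\Pi$. The form $\tau'$ extends to $\bar S'$, by birational invariance of holomorphic forms. The boundary of $\Pi$ lies over $\bar S'\setminus S'$, which has dimension less than $2n-2$. Hence $\sigma^{n-1}$ vanishes on every subvariety of the image of the boundary. A general point of $\phi(W)$ therefore lies in $\phi'(S'\times\PP^1)$.
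\end{proof}

Here is the dimension count. Only the cases $k=1,2$ are needed for the Regeneration principle.

\begin{proposition}\label{prop:count}
Let $D_1,\dots,D_k\subset X$ be distinct prime uniruled divisors with ruling classes $c_1,\dots,c_k$. Assume that $D_i\cdot c_1>0$ for $i\geq2$, and put $\beta=c_1+\dots+c_k$. Then through a general point $x\in D_1$ passes a germ of hypersurface $Z\subset\sU_\beta$, each point of which lies on a rational curve of class $\sum_{i\in I}c_i$ for some $I\subset\{1,\dots,k\}$.
\end{proposition}

\begin{proof}
Fix an ample class $h$. Each $D_i$ is a component of $Y=Y_{h\cdot\beta}(X)$. Choose a ruling of each $D_i$, and shrink it so that none of its curves lies in another component of $Y$. By Lemma \ref{lem:ruling}(3) these rulings have reparametrized members $f_i\colon\PP^1\to D_i$ with
\[
f_1(\infty)=x,\qquad f_i(0)=f_1(p_i)\ \text{ for some }p_i\in\CC\quad(i\geq2).
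\]

\emph{The source curves.} In $(\PP^1)^k$ let $T_1=\PP^1\times\{0\}^{k-1}$. For $i\geq2$ let $T_i$ be the line in the $i$-th direction through $(p_i,0,\dots,0)$. Even if some $p_i$ coincide, each line meets the union of the preceding ones in one reduced point. So $T=\bigcup T_i$ has $\chi(\mathcal O_T)=1$, and the $f_i$ glue to a morphism $f\colon T\to X$.

Let $V$ be the closure, in the Hilbert scheme of $(\PP^1)^k$, of the family of smooth rational curves with affine equations
\[
(y_1-a_i)\,y_i=u_i\quad(2\leq i\leq k),\qquad a_i\in\CC,\ u_i\in\CC^*.
\]
It has dimension $2k-2$. Its members have multidegree $(1,\dots,1)$ and contain $o=(\infty,0,\dots,0)$. Also $T\in V$: let $u_i\to0$ with the $a_i$ distinct, and then let $a_i\to p_i$. The limit contains $T$ and has the same Hilbert polynomial.

\emph{The lower bound.} Let $\sH$ be the germ at $(T,f)$ of the space of pairs $(T',f')$ with $T'\in V$ and $f'\colon T'\to\sU$. As $\deg f^*T_\sU=0$, Mori's estimate \cite[Theorem II.1.7]{Kol} gives
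\begin{equation}\label{eq:mori}
\dim\sH\ \geq\ \dim V+\chi(T,f^*T_\sU)\ =\ 2k-2+\dim\sU .
\end{equation}
(The estimate holds for any flat family of reduced projective curves. It counts $h^0$ parameters and $h^1$ equations in a complete local ring, so the target may be any complex manifold.)

For $(T',f')\in\sH$ the curve $T'$ is reduced and connected, because $T$ is. A component $A\subset T'$ projects isomorphically to the factors in some nonempty set $I$, and to a point in the others. By retracting a neighbourhood of $T$ onto $T$ we see that $f'_*[A]=\sum_{i\in I}c_i$. In particular $f'(T')$ lies in a fibre on which $\beta$ is of type $(1,1)$. We obtain a map
\[
\ev\colon\sH\longrightarrow\sU_\beta,\qquad (T',f')\longmapsto f'(o).
\]

\emph{The fibre $\ev^{-1}(x)$ has dimension at most $2k$.} Choose $z_i\in T_i$ such that $D_i$ is the only component of $Y$ through $f(z_i)$. No other point of $T$ has the same $i$-th coordinate as $z_i$. Suppose that $f'(o)=x$, so that $f'(T')\subset Y$. A component $A\subset T'$ dominating the $i$-th factor passes close to $z_i$, so $D_i$ is the only component of $Y$ containing $f'(A)$. Thus $A$ dominates just one factor. It follows that $T'$ is a union of lines $T_i'$ close to the $T_i$. By Lemma \ref{lem:ruling}(2), $f'_i=f'|_{T'_i}$ is a reparametrized member of the ruling of $D_i$.

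Since the rulings are quasi-finite, such a map depends on at most two parameters once its value at one point is known. This applies to $f_1'$, as $T_1'=T_1$ and $f_1'(o)=x$. Now add the other lines one at a time, keeping the union connected. A new line $T'_j$ meets an earlier $T_i'$ at a point of the finite set $(f_i')^{-1}(D_j)$. This point determines $T_j'$ and one value of $f_j'$. So each line contributes at most two parameters, as claimed.

\emph{Conclusion.} Cut $\sH$ by $2k$ equations so that $\ev$ becomes finite. By \eqref{eq:mori} the image is an analytic germ of dimension at least $\dim\sU-2=\dim\sU_\beta-1$, so it contains a hypersurface $Z$ through $x$. Since $x$ is general, the fibre of $f$ over $f(o)$ is a single reduced point, and by semicontinuity the same holds for $f'$. So the component of $T'$ through $o$ maps birationally onto a rational curve, which has the required class.
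\end{proof}

\begin{corollary}\label{cor:crit}
In the situation of Proposition \ref{prop:count}, suppose that $X$ is a fibre of a family $\sX\to B$ and that $\beta\in\Q h$. Then $D_1$ lies in a divisorial component of $Y_{h\cdot\beta}(\sX)$. In particular $D_1$ has a regeneration.
\end{corollary}

\begin{proof}
Near $X$ the family is a pull-back of $\sU_\beta$. The preimage of $Z$ is defined by one equation, contains $x$, and lies in $Y_{h\cdot\beta}(\sX)$. So the divisorial part of $Y_{h\cdot\beta}(\sX)$ contains a general point of $D_1$, and hence all of $D_1$.
\end{proof}

\begin{proof}[Proof of the Regeneration principle \ref{regprin}]
Let $D\subset X_0$ have ruling class $c$. If $c\in\Q h$, apply Corollary \ref{cor:crit} with $k=1$. Otherwise scale $h$ to be primitive in $H_2(X_0,\Z)$, and write $c=ah+bh'$, where $h,h'$ are part of a basis and $b\neq0$. For large $m\equiv a+1 \pmod b$, the class $r=mh-c$ is primitive and ample, and $q(r)>d$. By Hypothesis \ref{hyp} and Lemma \ref{lem:ruling}(1), it is the ruling class of an ample prime divisor $F$. Then $F\cdot c>0$, and $F\neq D$ because $r\neq c$. Apply Corollary \ref{cor:crit} to $D$ and $F$.
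\end{proof}

\begin{remark}\label{rem:base}
The degree $e$ that we use depends only on $(X_0,h,D)$, here and in Theorem \ref{thm:all}. Suppose that $B$ is connected but possibly singular. The polarized Kuranishi families of the fibres have smooth bases, and the divisorial parts of their loci $Y_e$ are canonical. Their pull-backs therefore glue to a flat family of uniruled divisors over $B$ containing $D$.

If $B$ is any irreducible variety, one gets a regeneration with geometrically integral generic fibre after a base change, as is implicit in \cite[Proposition 3.1]{CMP}. Indeed, choose a proper generically finite cover $B'\to B$, with $B'$ smooth, over which the components of the geometric generic fibre of $Y_e$ are defined, and apply the result over $B'$.
\end{remark}

\section{Applications}\label{s:app}

We now use Proposition \ref{prop:count} for arbitrary $k$ to remove Hypothesis \ref{hyp}. We need to complete a given ruling class to a set of distinct ruling classes with sum in $\Q h$. The next lemma gives two ways of making new ones.

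\begin{lemma}\label{lem:new}
\leavevmode
\begin{enumerate}
\item The class of a prime uniruled divisor $D\subset X$ is a positive multiple of $c_D$. Birational automorphisms of $X$ send ruling classes to ruling classes.
\item Let $c_1,\dots,c_k$ be distinct ruling classes on the fibre $X_0$ of a family, with $q(c_1,c_i)>0$ for $i\geq2$. Suppose that their sum $\beta$ stays of type $(1,1)$ in the family. Then $\beta$ is a ruling class on every nearby fibre on which no nonempty proper partial sum is of type $(1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $H^{1,1}(X)$ we have $q(\alpha,\alpha')=\kappa\int_X\alpha\alpha'(\sigma\bar\sigma)^{n-1}$ for a constant $\kappa>0$. Integration along the fibres of a ruling $\phi$ of $D$ gives
\[
q([D],\alpha)=\mu\,(\alpha\cdot c_D),\qquad \mu=\frac{\kappa}{\deg\phi}\int_S(\tau\bar\tau)^{n-1}>0 .
\]
Thus $[D]=\mu c_D$. A birational automorphism $g$ is an isomorphism in codimension one and preserves $\sigma\bar\sigma$. So the same computation with $g\circ\phi$ gives the same $\mu$ for $g(D)$, and $c_{g(D)}=g_*c_D$.

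(2) By (1), Proposition \ref{prop:count} applies. The equation of $Z$ vanishes at $x$, but not identically on $X_0$, so it has zeros on every nearby fibre. On the fibres in question these zeros form a piece of hypersurface whose points lie on rational curves of class $\beta$. Such curves therefore cover a divisor.
\end{proof}

Put $\Lambda=H^2(X,\Z)$ and $K=2|\operatorname{disc}\Lambda|$. A prime divisor is \emph{exceptional} if its square is negative. We use three standard facts about a projective IHS manifold with $b_2\geq5$.
\begin{itemize}
\item[(T1)] The monodromy group has finite index in $O(\Lambda)$; see \cite[Theorem 8.2]{BL}.
\item[(T2)] The reflection in a prime exceptional divisor is integral \cite[Proposition 6.2]{Mar}. Hence the primitive class $\delta$ on its ray satisfies $-K\leq q(\delta)<0$.
\item[(T3)] Let $g$ be a monodromy operator preserving the Hodge structure, and let $v$ be ample. If $q(gv,E)>0$ for all prime exceptional divisors $E$, then $g$ is induced by a birational automorphism \cite[Theorem 1.5 and Corollary 5.7]{Mar}.
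\end{itemize}

Assume that $b_2(X)\geq5$, let $h$ be ample, and let $c\notin\Q h$ be a ruling class. The plane $L=\Q h+\Q c$ has signature $(1,1)$. Define a linear form $\lambda$ on $L$ by $\lambda(h)=0$ and $\lambda(c)=1$, and put $\Delta=\Def_h\cap\Def_c$.

\begin{lemma}\label{lem:lattice}
There are points $t_1\in\Delta$ arbitrarily close to $0$ with the following property. For some $v_1,v_2\in L$, ample on $X_{t_1}$ and not proportional to $c$, and some rational $w\in L^\perp$, we have
\[
\NS(X_{t_1})_\Q=L\oplus\Q w,\qquad q(v_1)=q(v_2)=-q(w),\qquad\lambda(v_1)<0<\lambda(v_2),
\]
and every $\delta\in\NS(X_{t_1})$ with $-K\leq q(\delta)<0$ satisfies $|q(\delta,v_i)|>|q(\delta,w)|$ for $i=1,2$.
\end{lemma}

\begin{proof}
Choose a prime $\ell>K$ such that $L$ and $L^\perp$ are isotropic over $\Q_\ell$. This holds for infinitely many primes in the case of $L$, and for almost all primes in the case of $L^\perp$, whose rank is at least $3$.

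Consider the cone $q(v)+q(w)=0$ in $L\oplus L^\perp$. It has a $\Q_\ell$-point with $q(v)=\ell$. It has a real point $(h,w_0)$ with $w_0$ of type $(1,1)$ on $X$. It has a nonzero rational point by Meyer's theorem, so it satisfies weak approximation. We thus find a rational point $(v_1,w)$, as close as we like to $(h,w_0)$, such that $\lambda(v_1)<0$ and $q(v_1)$ has $\ell$-adic valuation $1$. Let $v_2\in L$ be the mirror image of $v_1$ in the line $\Q h$.

Keeping $v_1,v_2$ fixed, move $w$ slightly among the rational points of the quadric $q(w)=-q(v_1)$ in $L^\perp$. There are infinitely many of these near $w$. So the least integer $\nu>0$ with $\nu w\in\Lambda$ can be made arbitrarily large. As $w$ is close to $w_0$, the local Torelli theorem shows that $w$ becomes of type $(1,1)$ at points of $\Delta$ close to $0$. Let $t_1$ be very general among these. Only the last inequality remains to be checked.

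Let $v=v_i$ and write $\delta=\xi v+\eta w+y$ with $y\in L\cap v^\perp$, so that
\[
q(\delta)=(\xi^2-\eta^2)\,q(v)+q(y),\qquad q(y)\leq0 .
\]
We must show that $|\xi|>|\eta|$. The projections $\xi v$ and $\eta w$ of $\delta$ to $\Q v$ and $L^\perp$ lie in lattices independent of $w$, and $\eta^2=-q(\eta w)/q(v)$. So there is an integer $b>0$, independent of $w$ and $\delta$, with $b\xi,b\eta\in\Z$ and $b\eta w\in\Lambda$. In particular $\nu$ divides $b\eta$.

If $|\xi|<|\eta|$, then $\eta^2-\xi^2\geq\nu/b^2$, which gives $q(\delta)<-K$ when $\nu$ is large. If $|\xi|=|\eta|$, then $q(\delta)=q(y)$. Since $L$ is isotropic over $\Q_\ell$, the number $-q(v)q(y)$ is an $\ell$-adic square. So $\ell$ divides $q(\delta)$, and again $q(\delta)<-K$. Both cases are therefore excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $D\subset X=X_0$ have ruling class $c$. By Corollary \ref{cor:crit} we may assume that $c\notin\Q h$. Apply Proposition \ref{prop:count} to $D$ alone, restrict the resulting hypersurface over $\Delta$, and let $Z_D$ be an irreducible component through $x$. It contains an open subset of $D$. For all $t\in\Delta$ near $0$, the set $Z_D\cap X_t$ is a nonempty hypersurface, contained in a union of prime uniruled divisors with ruling class $c$. Choose $t_1$ as in Lemma \ref{lem:lattice} in this neighbourhood of $0$.

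\emph{Step 1: ruling classes on $X_{t_1}$.} Let $v$ be $v_1$ or $v_2$. Rescale $v$ and $w$ by the same positive factor so that $c=v+a$ with $a\perp v$. Put $\theta=-q(a)/(2q(v))>0$. For each sign, the Eichler transvections
\[
g_s^\pm(y)=y+s\,\frac{q(y,v\pm w)}{q(v)}\,a+\frac{\theta s^2q(y,v\pm w)-s\,q(y,a)}{q(v)}\,(v\pm w),\qquad s\in\Q,
\]
form a one-parameter group of rational Hodge isometries fixing $v\pm w$. By (T1) they are monodromy operators for $s\in N\Z$. Here and below $N>2$ is a sufficiently divisible integer.

Let $g$ be one of these operators, and let $\delta$ be the primitive class of a prime exceptional divisor. By (T2), Lemma \ref{lem:lattice} applies to $\delta$ and to $g^{-1}\delta$. It shows that the numbers
\[
q(\delta,v),\qquad q(\delta,v\pm w)=q(g^{-1}\delta,v\pm w),\qquad q(g^{-1}\delta,v)=q(\delta,gv)
\]
have the same sign. The first is positive, so $g$ is induced by a birational automorphism, by (T3). By Lemma \ref{lem:new}(1) we get ruling classes
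\[
c_s^\pm=g_s^\pm(c)=c+sa+\theta Q(s)(v\pm w),\qquad Q(s)=s^2+2s,\quad s\in N\Z .
\]
Note that $c_0^\pm=c$ and that $Q(s)>0$ for $s\neq0$. Since $N$ is large,
\begin{equation}\label{eq:pos}
q(c_s^-,c_{s'}^+)=q(c)+\theta q(v)\big((s-s')^2+2\theta Q(s)Q(s')\big)>0\quad\text{unless } s=s'=0 .
\end{equation}

\emph{Step 2: ruling classes in $L$.} Let $m$ be a positive multiple of $N$ and put $s=m^2+m$. Then $Q(s)=Q(-s)+Q(2m)$. So $w$ cancels in both of the sums
\[
r_m=c_m^-+c_m^+=2c+2ma+2\theta Q(m)v,\qquad
r_m'=c_s^-+c_{-s}^++c_{2m}^+=3c+2ma+2\theta Q(s)v,
\]
and it cancels in no nonempty proper partial sum. By \eqref{eq:pos} and Lemma \ref{lem:new}(2), each of $r_m,r_m'$ is a ruling class on $X_t$ for all $t\in\Delta$ close enough to $t_1$ at which $w$ is not of type $(1,1)$. By \eqref{eq:pos}, both pair positively with $c$.

\emph{Step 3: a sum proportional to $h$.} Form the classes $r_m$ with $v=v_1$ and the classes $r_m'$ with $v=v_2$. Then $\lambda(r'_m)$ is an odd integer that tends to $+\infty$ with $m$. Also $\lambda(r_{jN})=-2P(j)$, where $P\in\Z[j]$ is quadratic, with positive leading coefficient and $P(0)=-1$. Choose $j_0>0$ such that $P$ is positive and increasing for $j\geq j_0$.

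If an integer polynomial has positive leading coefficient and no prime divides all its values, then every large integer is a sum of its values at distinct positive integers \cite{Gra} (see also \cite{Bur}). Apply this to $P(j+j_0)$. For large $m$ we get a finite set $J$ of integers $j>j_0$ with
\[
\tfrac12\big(1+\lambda(r_m')\big)=\sum_{j\in J}P(j),\qquad\text{that is,}\qquad
\beta:=c+r_m'+\sum_{j\in J}r_{jN}\in\Q h .
\]
The summands of $\beta$ are distinct, since $\lambda$ separates them. They are all ruling classes on $X_t$ for $t$ in a nonempty open set $\Omega\subset\Delta$ close to $t_1$.

\emph{Step 4: back to $X$.} Let $\sY$ be the divisorial part of $Y_{h\cdot\beta}(\sU_h)$. For $t\in\Omega$, Corollary \ref{cor:crit} shows that $\sY$ contains every prime uniruled divisor of $X_t$ with ruling class $c$. So $\sY$ contains a nonempty open subset of $Z_D$. It therefore contains $Z_D$, and hence $D$. Near $X_0$ the family $\sX$ is a pull-back of $\sU_h$, and the preimage of $\sY$ is a hypersurface in $Y_{h\cdot\beta}(\sX)$ containing $D$. Thus $D$ has a regeneration.
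\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exist}]
We argue as in \cite{MP}. Let $h=c_1(H)$. Manifolds birational to a Hilbert scheme of points on a $K3$ surface, respectively to a generalized Kummer variety, are dense in $\Def_h$ \cite[Corollary 1.2]{MPd}. Such a manifold contains a uniruled divisor, namely the strict transform of the Hilbert--Chow divisor. By Theorem \ref{thm:all} this divisor regenerates in $\sU_h\to\Def_h$. The class of the fibres of the regeneration is of type $(1,1)$ on all of $\Def_h$, so it is proportional to $h$. A multiple of the fibre over $0$ therefore lies in some $|mH|$.
\end{proof}

\end{document}
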